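\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\f}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\din}{\Delta_{i,k}^n}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\ucp}{\xrightarrow{\text{u.c.p.}}}
\newcommand{\skor}{\xrightarrow{\mathcal L_{M_1}-s}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{On the classification of first order limits\\ for L\'evy semi-stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
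\maketitle

\begin{abstract}
We determine the first order asymptotics of the power variation of a L\'evy semi-stationary process for all powers $p>0$, all orders $k$ of increments and all kernel exponents $\alpha>0$, critical cases included. The driving L\'evy process is arbitrary if $p\geq1$ or $\alpha>k-1$. Otherwise it has to satisfy a sector condition, which holds in the symmetric case and cannot be omitted. We give necessary and sufficient conditions for the jump limit and the smooth limit of Basse-O'Connor, Heinrich and Podolskij. Whenever they fail, a law of large numbers holds with limit $\int_0^t|\sigma_s|^p\,ds$, where $\sigma$ is the volatility. Neither stability nor regular variation is needed for this, and no moment condition is imposed on $\sigma$. For integer $\alpha$ two further limits of mixed type appear. For stable driving processes we also treat the powers $p\in(-1,0)$.
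\end{abstract}

\section{Introduction and main results}

Ambit fields, proposed by Barndorff-Nielsen and Schmiegel \cite{BS} as models of turbulence, are moving averages of an infinitely divisible noise whose amplitude is modulated by a random volatility, or intermittency. Their temporal version is the \emph{L\'evy semi-stationary process}
\begin{equation}\label{lss}
X_t=\int_{-\infty}^t\{g(t-s)-g_0(-s)\}\sigma_{s-}\,dL_s,\qquad t\in\R .
\end{equation}
We work on a space $(\Omega,\f,(\f_t)_{t\in\R},\PP)$ satisfying the usual conditions. The process $L$ is a two-sided $(\f_t)$-L\'evy process with triplet $(b,\Sigma,\nu)$ for the truncation $x\1_{\{|x|\le1\}}$, the process $\sigma$ is c\`adl\`ag and adapted, and the functions $g,g_0$ vanish on $(-\infty,0)$. As in \cite{BHP}, the integral \eqref{lss} is assumed to exist for each $t\in\R$. For $k\geq1$ we study, as $n\to\infty$,
\[
V(p;k)^n_t=\sum_{i=k}^{[nt]}|\din X|^p,\qquad \din X=\sum_{j=0}^k(-1)^j\binom kj X_{(i-j)/n}.
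\]
Unless stated otherwise, $p>0$ and the following assumption is in force.

\medskip\noindent\textbf{Assumption (A):}
We have $g\in C^k((0,\infty))$ and $g(t)\sim c_0t^\alpha$ as $t\downarrow0$, with $\alpha>0$ and $c_0\ne0$. For some $\delta>0$ the bound $|g^{(k)}(t)|\le Ct^{\alpha-k}$ holds on $(0,\delta)$, and $|g^{(k)}|$ is nonincreasing on $(\delta,\infty)$.

\medskip
Put $\kappa=\alpha(\alpha-1)\cdots(\alpha-k+1)$ and
\[
g_n(v)=\sum_{j=0}^k(-1)^j\binom kj g(v-j/n),\qquad h_k(x)=\sum_{j=0}^k(-1)^j\binom kj(x-j)_+^\alpha .
\]
Let $(T_m)$ enumerate the positive jump times of $L$, and let $(U_m)$ be i.i.d.\ uniform on $[0,1]$ and independent of $\f$. Whenever they exist, set
\[
J_t=|c_0|^p\sum_{m:\,T_m\le t}|\sigma_{T_m-}\Delta L_{T_m}|^p\sum_{l=0}^\infty|h_k(l+U_m)|^p,\qquad
F_u=\int_{-\infty}^ug^{(k)}(u-s)\sigma_{s-}\,dL_s .
\]
We write $\skor$ for $\f$-stable convergence in the Skorokhod $M_1$-topology and $\ucp$ for locally uniform convergence in probability. Let $\beta=\inf\{r\ge0:\int_{|x|\le1}|x|^r\nu(dx)<\infty\}$ be the Blumenthal--Getoor index. Our starting point is the following theorem of Basse-O'Connor, Heinrich and Podolskij, which extends the case $\sigma\equiv1$ of \cite{BLP}.

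\begin{theo}[{\cite[Theorem 1.2]{BHP}}]\label{old}
Let $L$ be symmetric with $\Sigma=0$ and $\beta<2$. Assume the tail conditions of \cite{BHP} on $\nu$ and $g$, which involve an exponent $\theta\in(0,2]$. Assume also the moment condition (B1) of \cite{BHP} on $\sigma$ in parts (i) and (iii), and (B2) in part (ii).
\begin{itemize}
\item[(i)] If $\alpha<k-1/p$, $p>\beta$ and $p\ge1$, then $n^{\alpha p}V(p;k)^n_t\skor J_t$.
\item[(ii)] If $L$ is $\beta$-stable, $\alpha<k-1/\beta$ and $p<\beta$, then $n^{-1+p(\alpha+1/\beta)}V(p;k)^n_t\ucp m_p\int_0^t|\sigma_s|^pds$ for an explicit constant $m_p$.
\item[(iii)] If $\alpha>k-1/(\beta\vee p)$, $p\ge1$ and $\theta>1$, then $n^{-1+pk}V(p;k)^n_t\ucp\int_0^t|F_u|^pdu$.
\end{itemize}
\end{theo}

More is known for constant volatility. Basse-O'Connor and Podolskij \cite{BP} found the logarithmic normalisations for $\alpha=k-1/p$, when $p>\beta$ and $1/p+1/\theta>1$, and for $\alpha=k-1/\beta$, when $L$ is stable and $p$ is small. General functionals are studied in \cite{BHP2}, which covers negative powers in (ii) and, if $\alpha>k-1$, powers below one in (iii). Laws of large numbers for fractional L\'evy processes appear in \cite{BCI,Gl}, kernels with several singularities in \cite{LP}, and random fields in \cite{BPP}. The recent work \cite{SS} on power sums of stationary stable sequences leaves out the case where $p$ equals the stability index. For a Brownian driver with stochastic volatility we refer to \cite{BCP}. To our knowledge, all earlier results of type (ii) for these models need the driver to be stable or Gaussian, at least on small scales.

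We show that this restriction is unnecessary: a limit of type (ii) occurs as soon as the other two break down. The boundaries are given by the conditions (J) and (S) below. Put
\[
\phi(y)=\Sigma y^2+\int(x^2y^2\wedge1)\,\nu(dx),\qquad B(y)=by+\int xy\big(\1_{\{|xy|\le1\}}-\1_{\{|x|\le1\}}\big)\nu(dx).
\]

\noindent\textbf{Condition (J):} $\int_{|x|\le1}|x|^p\nu(dx)<\infty$, and $\Sigma=0$ if $p<2$.

\medskip\noindent\textbf{Condition (S):} $\int_0^1\phi(v^{\alpha-k})\,dv<\infty$.

\medskip
Condition (S) always holds for $\alpha>k-1/2$. For $\alpha<k-1/2$ it says that $\Sigma=0$ and $\int_{|x|\le1}|x|^{1/(k-\alpha)}\nu(dx)<\infty$. For $\alpha=k-1/2$ it says that $\Sigma=0$ and $\int_{|x|\le1}x^2\log(1/|x|)\,\nu(dx)<\infty$. We need two assumptions, each of which is a restriction only in part of the parameter range.

\medskip\noindent\textbf{Assumption (D):} If $p<1$ and $\alpha\le k-1$, then $L$ satisfies the sector condition
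\begin{equation}\label{sector}
|B(y)|\le C(1+\phi(y)),\qquad y\ge1 .
\end{equation}

\noindent\textbf{Assumption (A$'$)} (used on critical lines only)\textbf{:} For some $\eps_0>0$ we have $g^{(k)}(t)=t^{\alpha-k}(c_0\kappa+O(t^{\eps_0}))$ as $t\downarrow0$.

\medskip
Assumption (D) is void for $k=1$. Condition \eqref{sector} holds if $L$ is symmetric, if $L$ is strictly stable, or if $\Sigma>0$. Assumption (A$'$) holds if $t^{-\alpha}g(t)$ extends to a $C^k$-function on $[0,\infty)$.

Let $L^\circ$ be $L$ with the jumps of modulus greater than one removed. The two relevant scales are
\begin{equation}\label{scales}
a_n=n\,\E\Big|\int_0^1g_n(v)\,dL^\circ_v\Big|^p,\qquad
r_n=\begin{cases}n^{-\alpha p},&\alpha<k-1/p,\\ n^{-\alpha p}\log n,&\alpha=k-1/p,\\ n^{1-kp},&\alpha>k-1/p,\end{cases}
\end{equation}
where the factor $\log n$ is omitted if $\kappa=0$ and (A$'$) holds. We call the parameters \emph{resonant} if $\kappa=0$ and $\alpha\ge k-1/p$, that is, if $\alpha\in\{1,\dots,k-1\}$ and $p\le1/(k-\alpha)$. Our main result is the following.

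\begin{theo}\label{main}
Suppose that the parameters are not resonant. Assume (D), and assume (A$'$) if $\alpha=k-1/p$.
\begin{itemize}
\item[(i)] Let $\alpha\le k-1/p$ and let (J) hold. If $\alpha<k-1/p$, then
\[
n^{\alpha p}V(p;k)^n_t\skor J_t+\1_{\{p=2\}}\Sigma c_0^2\|h_k\|_{L^2}^2\int_0^t\sigma_s^2\,ds .
\]
If $\alpha=k-1/p$, then, in probability for the $M_1$-topology,
\[
\frac{n^{\alpha p}}{\log n}V(p;k)^n_t\longrightarrow|c_0\kappa|^p\Big(\sum_{0<s\le t}|\sigma_{s-}\Delta L_s|^p+\1_{\{p=2\}}\Sigma\int_0^t\sigma_s^2\,ds\Big).
\]
\item[(ii)] Suppose that $\alpha\le k-1/p$ and (J) fails, or that $\alpha>k-1/p$ and (S) fails. Then
\begin{equation}\label{lln}
a_n/r_n\to\infty\qquad\text{and}\qquad a_n^{-1}V(p;k)^n_t\ucp\int_0^t|\sigma_s|^p\,ds .
\end{equation}
\item[(iii)] Let $\alpha>k-1/p$ and let (S) hold. Then $F$ exists, has a measurable version with paths in $L^p_{\rm loc}(\R_+)$, and
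\begin{equation}\label{smooth}
n^{-1+pk}V(p;k)^n_t\ucp\int_0^t|F_u|^p\,du .
\end{equation}
\end{itemize}
\end{theo}

Resonance occurs for natural kernels, such as $g(t)=te^{-t}$ with $k=2$ and $p\le1$. Two of the mechanisms can then contribute at the same order. The role of (S) is taken over by the weaker condition
\begin{equation}\tag{S$'$}
\int_0^1\Big(\phi(g^{(k)}(v))+\int_{|x|\le1}|xg^{(k)}(v)|^p\1_{\{|xg^{(k)}(v)|>1\}}\nu(dx)\Big)dv<\infty .
\end{equation}

\begin{theo}\label{res}
Suppose that the parameters are resonant. Assume (D), and assume (A$'$) if $\alpha=k-1/p$. In cases (i) and (iii) below, $F$ exists and has a measurable version with paths in $L^p_{\rm loc}(\R_+)$.
\begin{itemize}
\item[(i)] Let $\alpha=k-1/p$ and let (J) hold. Put $b_0=b-\int_{|x|\le1}x\,\nu(dx)$, which is zero unless $p=1$. Then
\[
n^{\alpha p}V(p;k)^n_t\skor J_t+\int_0^t|F_u+\alpha!\,c_0b_0\sigma_u|^p\,du .
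\]
\item[(ii)] If $\alpha=k-1/p$ and (J) fails, or if $\alpha>k-1/p$ and (S$'$) fails, then \eqref{lln} holds.
\item[(iii)] Let $\alpha>k-1/p$ and let (S$'$) hold. Put $Z_n=\int_0^1(n^kg_n-g^{(k)})\,dL^\circ$ and $\rho_n(x,y)=\E|x+yZ_n|^p$. Then
\[
\frac1{1+\E|Z_n|^p}\Big(n^{-1+pk}V(p;k)^n_t-\int_0^t\rho_n(F_u,\sigma_u)\,du\Big)\ucp0 .
\]
If (S) holds, then so does \eqref{smooth}.
\end{itemize}
\end{theo}

For locally stable drivers the normalisation is explicit. Let $Z$ satisfy $\E e^{iyZ}=e^{-|y|^\beta}$, and put $H=\alpha+1/\beta$, $\varrho=|c_0|\,\|h_k\|_{L^\beta}$ and $d_r=\int_0^\infty(1-\cos x)x^{-1-r}dx$.

\begin{theo}\label{stable}
Let $L$ be symmetric with $-\log\E e^{iyL_1}\sim|\gamma y|^\beta$ as $|y|\to\infty$, where $\gamma>0$ and $0<\beta<2$. Let $p\le\beta$ and $H\le k$, and assume (A$'$) if $H=k$. Put $A=\gamma^\beta/(\beta d_\beta)$. Then \eqref{lln} holds in the following four cases:
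\[
a_n\sim\begin{cases}
(\gamma\varrho)^p\,\E|Z|^p\;n^{1-pH},&p<\beta,\ H<k,\\
A\varrho^\beta\,n^{-\alpha\beta}\log n,&p=\beta,\text{ and }H<k\text{ or }\kappa=0,\\
|\gamma c_0\kappa|^p\,\E|Z|^p\;n^{1-kp}(\log n)^{p/\beta},&p<\beta,\ H=k,\ \kappa\ne0,\\
\frac12A|c_0\kappa|^\beta\,n^{-\alpha\beta}(\log n)^2,&p=\beta,\ H=k,\ \kappa\ne0 .
\end{cases}
\]
In the remaining case $p<\beta$, $H=k$, $\kappa=0$ we have
\[
n^{-1+pk}V(p;k)^n_t\ucp\int_0^t\rho(F_u,\sigma_u)\,du,\qquad\rho(x,y)=\E|x+y\gamma\varrho Z|^p .
\]
\end{theo}

Negative powers were used by Dang and Istas \cite{DI} to estimate $H$ for self-similar stable processes. Their extension to the model \eqref{lss} is left open in \cite[Remark 2.2]{BHP}. We obtain it for kernels that may also be unbounded, with the convention $x_+^\alpha=0$ for $x\le0$.

\begin{theo}\label{neg}
Let $L$ be symmetric $\beta$-stable with scale $\gamma>0$ and $0<\beta<2$. Assume (A) with $\alpha>0$ replaced by $0<H<k$, and suppose that $\sigma_s\sigma_{s-}\ne0$ for all $s\ge0$. Then for $p\in(-1,0)$
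\[
n^{-1+pH}V(p;k)^n_t\ucp(\gamma\varrho)^p\,\E|Z|^p\int_0^t|\sigma_s|^p\,ds .
\]
\end{theo}

\begin{rem}
Theorems \ref{main} and \ref{stable} contain Theorem \ref{old} and show that its tail and moment conditions are superfluous once $X$ exists. Unless $\sigma$ vanishes on $\R_+$, \eqref{lln} shows that (J) and (S) are necessary even for tightness in parts (i) and (iii) of Theorem \ref{main}. The index $\beta$ alone does not determine the regime. For instance, if $\nu(dx)=|x|^{-1-\beta}|\log|x||^{-s}dx$ near zero, $\Sigma=0$ and $p=\beta<2$, then (J) holds exactly when $s>1$.
\end{rem}

\begin{rem}\label{sharp}
We make no claim when (D) fails, or on the critical lines without (A$'$). Neither assumption can be deleted from the theorems; counterexamples are given in Section \ref{counter}.
\end{rem}

Section \ref{stat} draws two statistical consequences. Section \ref{prel} collects inequalities for L\'evy integrals, and Section \ref{proofs} contains the proofs.

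\section{Some statistical applications}\label{stat}

The constant $a_n$ depends on the fine structure of $\nu$, but it cancels in ratios. The relative intermittency of \cite{BPS}, estimated in \cite{BHP} for stable drivers, can therefore be recovered without a model for $L$.

\begin{cor}
Let $L$ be any L\'evy process of infinite variation, let $k>\alpha+1$, and suppose that $\int_0^1|\sigma_s|ds>0$ a.s. Then
\[
\frac{V(1;k)^n_t}{V(1;k)^n_1}\ucp\frac{\int_0^t|\sigma_s|\,ds}{\int_0^1|\sigma_s|\,ds}.
\]
\end{cor}

\begin{proof}
For $p=1$ assumption (D) is void and (J) means that $L$ has finite variation. Hence Theorem \ref{main}(ii) applies.
\end{proof}

Estimators of $H$ based on Theorem \ref{old}(ii) require $0<p<\beta$, and thus a known lower bound for $\beta$. The following immediate consequence of Theorem \ref{neg} avoids this.

\begin{cor}
Under the conditions of Theorem \ref{neg}, $p^{-1}\log_2\big(2V(p;k)^n_1/V(p;k)^{2n}_1\big)\toop H$ for every $p\in(-1,0)$.
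\end{cor}

\section{Preliminaries: Estimates on L\'evy integrals}\label{prel}

A predictable process $K$ is $L$-integrable if and only if $\int_\R(\phi+|B|)(K_s)\,ds<\infty$ a.s.; see \cite[Theorem 9.1.1]{KW} and, for the whole line, \cite{BGP}. Such processes form a vector space. If $Q$ is bounded and predictable, then $QK$ is again integrable and
\begin{equation}\label{dec}
\int QK\,dL=\int Q\,dM^K+\sum_sQ_sK_s\Delta L_s\1_{\{|K_s\Delta L_s|>1\}}+\int Q_sB(K_s)\,ds .
\end{equation}
Here $M^K$ consists of the Gaussian part of $\int K\,dL$ and its compensated jumps of modulus at most one. For the compensated jump measure $\widetilde\mu$ of $L$, predictable $G$ and $r\ge1$ we have
\begin{equation}\label{kunita}
\E\Big|\iint G\,d\widetilde\mu\Big|^r\le C\,\E\iint|G|^r\,d\nu\,ds+C\1_{\{r>2\}}\E\Big(\iint G^2\,d\nu\,ds\Big)^{r/2},
\end{equation}
see \cite[Lemma 2.1.5]{JP}. With the Burkholder--Davis--Gundy inequality for the Gaussian part this gives
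\begin{equation}\label{mart}
\E\Big|\int Q\,dM^K\Big|^r\le C\,\E\Big[\Big(\int Q_s^2\phi(K_s)\,ds\Big)^{r/2}+\int|Q_s|^r\phi(K_s)\,ds\Big],\qquad r\ge2 .
\end{equation}
The first lemma replaces all moment assumptions on $\sigma$.

\begin{lem}\label{loc}
Let $K$ be $L$-integrable. There are events $\Omega_m$ with $\PP(\Omega_m)\to1$ such that, for all $m$ and $r>0$, the quantity $\E[|\int fK\,dL|^r\1_{\Omega_m}]$ is bounded over deterministic $f$ with $|f|\le1$. It tends to zero along any sequence of such functions that tends to zero almost everywhere.
\end{lem}

\begin{proof}
Let $\tau_m=\inf\{t:\int_{-\infty}^t\phi(K_s)ds\ge m\}$. The expected number of $s\le\tau_m$ with $|K_s\Delta L_s|>1$ is at most $m$, and a.s.\ $\tau_m=\infty$ for large $m$. Hence
\[
\xi=\int(\phi+|B|)(K_s)\,ds+\sum_s|K_s\Delta L_s|\1_{\{|K_s\Delta L_s|>1\}}<\infty\quad\text{a.s.}
\]
Put $\Omega_m=\{\xi<m\}$. On this event we may use \eqref{dec} with $Q=f\1_{(-\infty,\tau_m]}$. Both claims follow from \eqref{mart} and dominated convergence.
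\end{proof}

Next we compare random and deterministic integrands, using truncated moments in the spirit of \cite{RR,KW}. Let $\phi^\circ,B^\circ$ be the functions $\phi,B$ of $L^\circ$. For deterministic $f$ and $\lambda>0$ set
\begin{gather*}
\Phi_f(\lambda)=\int\phi^\circ(f(s)/\lambda)\,ds,\qquad D_f(\lambda)=\lambda\int|B^\circ(f(s)/\lambda)|\,ds,\\
\Psi_{f,r}(\lambda)=\int\!\!\int_{|x|\le1}|xf(s)|^r\1_{\{|xf(s)|>\lambda\}}\,\nu(dx)\,ds .
\end{gather*}
These quantities are invariant under shifts and reflections of $f$. The function $\Phi_f$ is nonincreasing, $\Phi_f(c\lambda)\le c^{-2}\Phi_f(\lambda)$ for $c\le1$, and $\Psi_{f,0}\le\Phi_f$. Moreover,
\begin{align}
D_f(\lambda)&\le|b|\int|f|+\Psi_{f,1}(\lambda),\label{D1}\\
D_f(\lambda)&\le C\lambda\Big(\Phi_f(\lambda)+\lambda^{-p}\int|f|^p\Big)\qquad\text{if $p\le1$ and \eqref{sector} holds.}\label{D2}
\end{align}
For \eqref{D2} note that $B^\circ(y)=by$ for $|y|\le1$ and $B^\circ(y)=B(y)$ for $|y|\ge1$, so that $|B^\circ(y)|\le C(\phi^\circ(y)+|y|^p)$. We write $\|Q\|_*=\sup_s(\E|Q_s|^{p\vee2})^{1/(p\vee2)}$.

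\begin{lem}\label{mom}
(a) If $\Phi_f(\lambda)\le1$ and $D_f(\lambda)<\infty$, then for bounded predictable $Q$
\[
\E\Big|\int fQ\,dL^\circ\Big|^p\le C\|Q\|_*^p\big(\lambda^p+\Psi_{f,p}(\lambda)+D_f(\lambda)^p\big).
\]
(b) Let $p<2$, let $f$ be bounded with bounded support, and put $\lambda_f=\inf\{\lambda>0:\Phi_f(\lambda)\le1\}$. Then for all $\lambda>\lambda_f$
\[
\lambda_f^p\vee\Psi_{f,p}(\lambda)\le I(f):=p\int_0^\infty y^{p-1}\big(1\wedge\Phi_f(y)\big)dy\le C\,\E\Big|\int f\,dL^\circ\Big|^p .
\]
The constants depend only on $p$.
\end{lem}

\begin{proof}
(a) Apply \eqref{dec} to $L^\circ$ and $K=f/\lambda$, and multiply by $\lambda$. By \eqref{mart} and Minkowski's inequality, the first and third terms have $p$th moments at most $C\|Q\|_*^p\lambda^p$ and $\|Q\|_*^pD_f(\lambda)^p$. The second has $p$th moment at most $C\|Q\|_*^p\Psi_{f,p}(\lambda)$. For $p\le1$ this follows from subadditivity. For $p>1$ we subtract the compensator and use \eqref{kunita}, noting that $\Psi_{f,r}(\lambda)\le\Psi_{f,p}(\lambda)^{r/p}$ for $r\le p$ because $\Psi_{f,0}(\lambda)\le1$.

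(b) The first inequality holds since $\Phi_f>1$ on $(0,\lambda_f)$ and $\Psi_{f,p}(\lambda)=p\int_0^\infty y^{p-1}\Psi_{f,0}(y\vee\lambda)\,dy$. Let $\xi=\int f\,dL^\circ$ and $R(z)=-\log|\E e^{iz\xi}|$. The L\'evy--Khintchine formula gives $R\le2\Phi_f(y)$ on $[0,1/y]$. Since $1-x^{-1}\sin x\ge c(x^2\wedge1)$, it also gives $y\int_0^{1/y}R\ge c\,\Phi_f(y)$. Hence
\[
1\wedge\Phi_f(y)\le Cy\int_0^{1/y}(1\wedge R(z))\,dz\le Cy\int_0^{1/y}\E[1-\cos z\xi]\,dz\le C\,\E[1\wedge(\xi/y)^2].
\]
Now integrate against $y^{p-1}dy$.
\end{proof}

The last lemma is a version of Hoffmann-J{\o}rgensen's inequality \cite{HJ}. We include the classical argument because we need it for $p<1$ as well.

\begin{lem}\label{hj}
Let $f_1,\dots,f_d$ be bounded with bounded supports and $\Xi=\sum_i|\int f_i\,dL^\circ|^p$. Put $w=\sup_s\sum_i|f_i(s)|^p$, or $w=0$ if $\nu=0$. Then $\E\Xi^2\le C((\E\Xi)^2+w^2)$, where $C$ depends only on $p$.
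\end{lem}

\begin{proof}
Let $r=p\vee1$ and $\|y\|=(\sum_i|y_i|^p)^{1/r}$. This functional is even and subadditive, and $\|y+z\|\vee\|y-z\|\ge\|y\|/2$. Let $S=(\int f_i\,dL^\circ)_i$; we may assume $x:=16\,\E\|S\|>0$. Let $\widetilde S_t=(\int_{-\infty}^tf_i\,d(L^\circ-L'))_i$, where $L'$ is an independent copy of $L^\circ$. This process has independent symmetric increments, and $\|\Delta\widetilde S\|\le w^{1/r}$. L\'evy's reflection argument gives
\[
\PP\big(\sup\nolimits_t\|\widetilde S_t\|>x\big)\le2\PP\big(\|\widetilde S_\infty\|>x/2\big)\le1/2 .
\]
By the strong Markov property, after any stopping time $\widetilde S$ moves by more than $2x$ with conditional probability at most $1/2$. Iterating, $\PP(\|\widetilde S_\infty\|>j(2x+w^{1/r}))\le2^{-j}$, so $\E\|\widetilde S_\infty\|^{2r}\le C(x^{2r}+w^2)$. Finally, $\Xi=\|S\|^r$ and $\|S\|\le\E[\|\widetilde S_\infty\|\mid S]+\E\|S\|$, and Jensen's inequality completes the proof.
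\end{proof}

\section{Proofs}\label{proofs}

A single jump of size one contributes at most $Cr_n$ to the power variation, whereas the mean contribution of $L^\circ$ is about $a_n$. If $a_n/r_n\to\infty$, Lemma \ref{hj} forces concentration. This takes the place of the self-similarity and ergodicity used in \cite{BLP,BHP}. From those papers we borrow the splitting into recent and remote past, the treatment of big jumps, and the freezing of $\sigma$ on blocks.

The letters $c,C$ denote positive constants, and $n$ is always taken large. Fix a horizon $T$. Replacing $\sigma$ by zero from the time $\inf\{s\ge-1:|\sigma_s|>m\}$ onwards, we may assume that $\sigma$ is bounded on $[-1,\infty)$. Put $u_n=(\lceil nu\rceil\vee k)/n$ and $I_n(t)=((k-1)/n,[nt]/n]$. For $\eta\in(0,1]$ define
\[
N^{n,\eta}_u=\int_{u_n-\eta}^{u_n}g_n(u_n-s)\sigma_{s-}\,dL_s,\qquad R^{n,\eta}_u=\int_{-\infty}^{u_n-\eta}g_n(u_n-s)\sigma_{s-}\,dL_s,
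\]
so that
\[
V(p;k)^n_t=n\int_{I_n(t)}|N^{n,\eta}_u+R^{n,\eta}_u|^p\,du .
\]
Since $\|\cdot\|_{L^p}^{p\wedge1}$ is subadditive, terms that are small in $L^p$ may be dropped from a tight sequence of such integrals. We do so without comment. By monotonicity in $t$, each u.c.p.\ statement needs to be proved only for fixed $t$.

Let $e(v)=v^{-(k-\alpha)_+}$, and let $q=1/(k-\alpha)$ if $\alpha<k$. Note that $r_n\ge n^{1-kp}$ in all cases.

\begin{lem}\label{ker}
(a) We have $|n^kg_n(v)|\le Ce(v\vee n^{-1})$ on $(0,1]$. Locally uniformly, $n^kg_n\to g^{(k)}$ on $(0,\infty)$ and $n^\alpha g_n(\cdot/n)\to c_0h_k$ on $[0,\infty)$. Under (A$'$),
\begin{equation}\label{expan}
n^kg_n(v)=v^{\alpha-k}\big(c_0\kappa+O(v^{\eps_0}+|\kappa|/(nv))\big),\qquad 2k/n\le v\le1 .
\end{equation}
(b) Let $w_n(\eta)=\sup_s\sum_i|g_n(i/n-s)|^p\1_{\{i/n-s\le\eta\}}$. Then $n\int_0^1|g_n|^p\le w_n(1)\le Cr_n$. If $\alpha>k-1/p$, then $w_n(\eta)\le Cr_n\int_0^{\eta+1/n}e^p$.

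\noindent(c) If $\alpha<k$ and $\kappa\ne0$, there are $c,z_0>0$ such that
\[
\Leb\{v\in(z/2,z]:|n^kg_n(v)|\ge cz^{\alpha-k}\}\ge cz,\qquad4k/n\le z\le z_0 .
\]
\end{lem}

\begin{proof}
Part (a) follows from $g(t)\sim c_0t^\alpha$ and
\begin{equation}\label{rep}
n^kg_n(v)=\int_{[0,1]^k}g^{(k)}\big(v-(x_1+\dots+x_k)/n\big)\,dx,\qquad v>k/n .
\end{equation}
The first inequality in (b) follows by averaging over $s\in[0,1/n]$, and the others by summing the bounds in (a).

For (c), let $\chi$ be a smooth probability density supported in $(1/2,1)$ and consider $z^{-1}\int\chi(v/z)n^kg_n(v)\,dv$. Write $g(v)=c_0v_+^\alpha+\bar g(v)$. By \eqref{rep}, the first summand contributes at least $|c_0\kappa|z^{\alpha-k}$ in modulus. Moving the difference operator onto $\chi$, we see that the second contributes at most $z^{-k}\|\chi^{(k)}\|_\infty\sup_{(0,z]}|\bar g|=o(z^{\alpha-k})$, uniformly in $n$. Since $|n^kg_n|\le Cz^{\alpha-k}$ on $(z/2,z]$, the claim follows.
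\end{proof}

The existence of $X$ is enough to control the remote past.

\begin{lem}\label{far}
The process $F^\eta_u=\int_{-\infty}^{u-\eta}g^{(k)}(u-s)\sigma_{s-}\,dL_s$, $u\in[0,T]$, exists and is continuous in probability. Its measurable version has paths in $L^p([0,T])$, and $\int_0^T|n^kR^{n,\eta}_u-F^\eta_u|^pdu\toop0$.
\end{lem}

\begin{proof}
On $(-\infty,-\delta-k)$ the integrand of $\sum_j(-1)^j\binom kjX_{-j}$ is $g_1(-s)\sigma_{s-}$. As $g^{(k)}$ does not change sign on $(\delta,\infty)$, \eqref{rep} gives $|g_1(-s)|\ge|g^{(k)}(-s)|$ there. Hence
\[
K_s=\sigma_{s-}\big(|g^{(k)}(-s)|\1_{\{s<-\delta-k\}}+\1_{\{-\delta-k\le s\le T+1\}}\big)
\]
is $L$-integrable. By \eqref{rep} and $u_n\ge k/n$, both $n^kR^{n,\eta}_u$ and $F^\eta_u$ have the form $\int fK\,dL$ with deterministic $|f|\le C_\eta$. For each $u$ the first of these functions converges a.e.\ to the second, which in turn is continuous in $u$ for a.e.\ convergence. All claims follow from Lemma \ref{loc} and dominated convergence in $u$.
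\end{proof}

\subsection{A local law of large numbers}

\begin{prop}\label{key}
Let $p<2$ and assume (D). For all $t$ and all bounded predictable $Q$,
\[
\E\Big|\int_{t-1}^tg_n(t-s)Q_s\,dL^\circ_s\Big|^p\le C\,\frac{a_n+r_n}n\,\|Q\|_*^p .
\]
\end{prop}

\begin{proof}
Let $f=n^kg_n\1_{(0,1]}$ and $\lambda=\lambda_f+n^k(r_n/n)^{1/p}$. Then $\lambda\ge1$, $\Phi_f(\lambda)\le1$ and $\int|f|^p\le C\lambda^p$. Lemma \ref{mom}(b) gives $\lambda^p+\Psi_{f,p}(\lambda)\le Cn^{kp-1}(a_n+r_n)$. By Lemma \ref{mom}(a) it suffices to show that $D_f(\lambda)^p\le C(\lambda^p+\Psi_{f,p}(\lambda))$. For $p\ge1$ this follows from \eqref{D1} and H\"older's inequality. For $p<1$ and $\alpha\le k-1$ it follows from \eqref{D2}.

Let $\alpha>k-1$. Then $\int|f|\le C$, so by \eqref{D1} it is enough to prove $\Psi_{f,1}(\lambda)\le C\lambda$. This is clear if $\alpha\ge k$, since then $|f|\le C$. Otherwise $q>1$ and $\kappa\neq0$, and we claim that
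\[
\int|f|\1_{\{|f|>y\}}\le Cy\,\Leb\{|f|>cy\},\qquad y\ge1 .
\]
By Lemma \ref{ker}(a) the left side is at most $Cy^{1-q}$, and it vanishes unless $y\le Cn^{1/q}$. For such $y$, Lemma \ref{ker}(c) with $z=z_0\wedge(y^{-q}\vee4k/n)$ gives $\Leb\{|f|>cy\}\ge cy^{-q}$, proving the claim. Taking $y=\lambda/|x|$ and integrating against $|x|\nu(dx)$ over $|x|\le1$ yields $\Psi_{f,1}(\lambda)\le C\lambda\Phi_f(c\lambda)\le C\lambda$.
\end{proof}

\begin{prop}\label{local}
Let $p\le2$, $\eta_n\to0$, and let $f_n$ be bounded functions vanishing outside $(0,\eta_n]$. Suppose that
\begin{equation}\label{H1}
\E\Big|\int f_n(t-s)Q_s\,dL^\circ_s\Big|^p\le C\|Q\|_*^p
\end{equation}
for all $n,t$ and bounded predictable $Q$. Suppose also that $\nu=0$ or that $\omega_n:=\sup_sn^{-1}\sum_i|f_n(i/n-s)|^p\to0$. Put
\[
Y^n_u=\int f_n(u_n-s)\sigma_{s-}\,dL_s,\qquad\bar\rho_n(x,y)=\E\Big|x+y\int f_n\,dL^\circ\Big|^p .
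\]
Then, for any measurable process $G$ with paths in $L^p([0,T])$, any numbers $\theta_n\in[0,1]$ and $t\le T$,
\[
\int_{I_n(t)}|\theta_nG_u+Y^n_u|^p\,du-\int_0^t\bar\rho_n(\theta_nG_u,\sigma_u)\,du\toop0 .
\]
\end{prop}

\begin{proof}
If $\nu=0$, redefine $\omega_n=0$. The finitely many jumps of $L-L^\circ$ contribute to $Y^n$ a term whose $p$th power has integral $O(\omega_n)$ a.s. We may thus replace $L$ by $L^\circ$.

The map $s\mapsto\sigma_s\in L^2(\PP)$ is c\`adl\`ag. Given $\eps>0$, there is therefore a deterministic partition $(t_j)$ of $[-1,T+1]$ such that $\sigma^\eps=\sum_j\sigma_{t_j}\1_{(t_j,t_{j+1}]}$ satisfies $\E|\sigma_{s-}-\sigma^\eps_s|^2\le\eps^2$ on $(-1,T+1]$. By \eqref{H1}, replacing $\sigma$ by $\sigma^\eps$ perturbs the variables in both integrals by $O(\eps^p)$ in $p$th mean. After this replacement,
\[
Y^n_u=\sigma^\eps_u\zeta^n_u,\qquad\zeta^n_u=\int f_n(u_n-s)\,dL^\circ_s,
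\]
for all $u\in I_n(t)$ at distance more than $\eta_n+1/n$ from the points $t_j$. By \eqref{H1}, the other $u$ are negligible.

Adaptedness is no longer needed. Outside an event of small probability we can approximate $G$ in $L^p$, and $\sigma^\eps$ uniformly, by random choices from a finite family of deterministic step functions. Since $\E|\zeta^n_u|^p\le C$, it remains to prove, for constants $x,y$ and an interval $I$, that
\[
\Gamma_n=\int_{I\cap I_n(t)}|\theta_nx+y\zeta^n_u|^p\,du
\]
has variance tending to zero; its mean is $\Leb(I\cap I_n(t))\bar\rho_n(\theta_nx,y)$. Divide $I$ into $l$ equal parts, with corresponding integrals $\Gamma_{n,j}$. For large $n$, non-adjacent parts give independent variables, and Lemma \ref{hj} gives $\E\Gamma_{n,j}^2\le C(l^{-2}+\omega_n^2)$. Thus $\limsup_n\operatorname{Var}\Gamma_n\le3\limsup_n\sum_j\E\Gamma_{n,j}^2\le C/l$, and $l$ is arbitrary.
\end{proof}

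\subsection{Proof of Theorems \ref{main}(i) and \ref{res}(i)}

For $a\in(0,1]$ write $L_t=L^{>a}_t+L^{\le a}_t+\sqrt\Sigma W_t+b_at$. Here $W$ is a Brownian motion, $L^{>a}$ is the sum of the jumps of modulus greater than $a$, and $L^{\le a}$ is the sum of the other jumps, compensated if $p>1$. If $p\le1$, then $b_a=b_0=b-\int_{|x|\le1}x\,\nu(dx)$, and (J) gives
\begin{equation}\label{growth}
\phi(y)+|B(y)-b_0y|\le C(1+|y|^p).
\end{equation}
If $p<1$, then $\alpha<k-1$, so \eqref{sector} holds and forces $b_0=0$.

Call $nr_n^{-1}\int_{I_n(T)}|Y_u|^pdu$ the \emph{size} of a process $Y$. A term is \emph{negligible} if its size tends to zero in probability as $n\to\infty$, $\eta\to0$ and $a\to0$, in this order.

\emph{Step 1: small jumps and drift.} For $j<p$, H\"older's inequality and Lemma \ref{ker}(b) give $nr_n^{-1}(\int_0^\eta|g_n|^j)^{p/j}\le C\eta^{p/j-1}$. Hence the contribution of the drift to $N^{n,\eta}$ is negligible if $p>1$, and that of $W$ is negligible if $p>2$. By subadditivity for $p\le1$ and \eqref{kunita} for $p>1$, the contribution of $L^{\le a}$ has mean size at most
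\[
C\int_{|x|\le a}|x|^p\nu(dx)+C\eta^{p/2-1}\1_{\{p>2\}},
\]
so it is negligible. If $p=1$, the contribution of the drift differs from $b_0\sigma_u\int_0^\eta g_n$ by a term of size at most $C\int_0^T\sup_{|s-u|\le\eta}|\sigma_s-\sigma_u|\,du$, which is negligible. As $\int_0^\eta g_n$ is a $k$th difference of a primitive of $g$,
\begin{equation}\label{prim}
n^k\int_0^\eta g_n(v)\,dv\to g^{(k-1)}(\eta).
\end{equation}

\emph{Step 2: big jumps.} For $x\in[0,1]$ put $S_n(x)=r_n^{-1}\sum_{l\ge0:\,l+x<n\eta}|g_n((l+x)/n)|^p$. Let $S(x)=|c_0\kappa|^p$ if $\alpha=k-1/p$ and $\kappa\ne0$, and let $S(x)=|c_0|^p\sum_{l\ge0}|h_k(l+x)|^p$ otherwise. The function $S$ is continuous. In the non-resonant case $S_n\to S$ uniformly for each $\eta$. This follows from Lemma \ref{ker}(a) and dominated convergence if $\alpha<k-1/p$, and from \eqref{expan} if $\alpha=k-1/p$. In the resonant case $h_k$ vanishes on $[k,\infty)$. The sum over $l<2k$ then converges uniformly to $S$, and by \eqref{expan} the rest is $O(\eta^{p\eps_0})$.

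Fix $0<t_1<\dots<t_d\le T$. With probability tending to one as $\eta\to0$, the points $0,t_1,\dots,t_d$ and the jump times of $L^{>a}$ in $[-1,T]$ are more than $2\eta$ apart. On this event the contribution $N^{>a}$ of $L^{>a}$ to $N^{n,\eta}$ satisfies
\[
\frac n{r_n}\int_{I_n(t_j)}|N^{>a}_u|^p\,du=\sum_{0<s\le t_j}|\sigma_{s-}\Delta L^{>a}_s|^p\,S_n(\lceil ns\rceil-ns).
\]
Any finite number of successive jump times $s$ of $L^{>a}$ has a joint density under every probability measure that is absolutely continuous with respect to $\PP$. By the Riemann--Lebesgue lemma, the variables $\lceil ns\rceil-ns$ converge stably to i.i.d.\ uniform variables independent of $\f$; compare \cite[Lemma 4.1]{BLP}. By (J), $\sum_{0<s\le T}|\Delta L_s|^p<\infty$. As $a\to0$ we therefore obtain the limit $\sum_{T_m\le t_j}|\sigma_{T_m-}\Delta L_{T_m}|^pS(U_m)$.

\emph{Step 3: the non-resonant case.} Here $n^{1-kp}=o(r_n)$. So $R^{n,\eta}$ and the remaining drift term are negligible by Lemma \ref{far} and \eqref{prim}. Only the Brownian term for $p=2$ is left. We have $nr_n^{-1}\int_0^\eta g_n^2=\int_0^1S_n\to\int_0^1S$ for each $\eta$, and hence also along some sequence $\eta_n\to0$. By It\^o's isometry we may replace $\eta$ by $\eta_n$ in this term. Apply Proposition \ref{local} to $\sqrt\Sigma W$ with $G=0$ and $f_n=(n/r_n)^{1/2}g_n\1_{(0,\eta_n]}$. It shows that the normalised sum of squares of the Brownian term converges u.c.p.\ to $\Sigma\int_0^1S(x)dx\int_0^t\sigma_s^2ds$. Since $N^{>a}$ is carried by finitely many intervals of length $2\eta$, the Cauchy--Schwarz inequality shows that the cross term vanishes as $n\to\infty$ and then $\eta\to0$.

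\emph{Step 4: the resonant case.} Now $p\le1$ and $n/r_n=n^{kp}$. By Lemma \ref{far} and \eqref{prim},
\[
n^k\Big(R^{n,\eta}_u+b_0\sigma_u\int_0^\eta g_n\Big)\longrightarrow F^\eta_u+b_0g^{(k-1)}(\eta)\sigma_u
\]
in $L^p([0,T])$ in probability. By Step 2, $N^{>a}$ is, up to a negligible term, carried by a set of measure $O(1/n)$. An $L^p$-convergent sequence has vanishing mass on such sets, so the two $p$th power integrals add in the limit. By (A$'$), $g^{(k)}\in L^p(0,1)$. Thus $F$ exists by \eqref{growth}, and subadditivity gives
\[
\int_0^T|F_u-F^\eta_u|^pdu\le C\Big(|b_0|+\sum_{-1<s\le T}|\Delta L_s|^p\Big)\int_0^\eta|g^{(k)}|^p\to0 .
\]
If $p=1$, then $\alpha=k-1$ and $g^{(k)}\in L^1(0,1)$. So $g^{(k-1)}(0+)$ exists, and it equals $\alpha!\,c_0$ by Taylor's formula.

\emph{Step 5: conclusion.} These steps and \cite[Theorem 3.2]{Bill} give stable convergence of the finite-dimensional distributions. For nondecreasing functions vanishing at zero, pointwise convergence on a dense set implies $M_1$-convergence on $\R_+$ \cite[Corollary 12.5.1]{Whitt}. Skorokhod's representation theorem, applied to the values at rational times, yields the functional statement. When the limit is $\f$-measurable, stable convergence is convergence in probability.\qed

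\subsection{Proof of Theorems \ref{main}(ii) and \ref{res}(ii)}

In all cases $p<2$. Indeed, (J) holds for $p\ge2$, (S) holds for $\alpha>k-1/2$, and resonance implies $p\le1$.

\begin{prop}\label{crit}
Let $p<2$ and assume (D). If $a_n/r_n\to\infty$, then \eqref{lln} holds.
\end{prop}

\begin{proof}
Since $n^{1-kp}=o(a_n)$, Lemmas \ref{far} and \ref{ker}(a) give, for each $\eta$,
\[
\frac n{a_n}\int_0^T|R^{n,\eta}_u|^pdu\toop0,\qquad\frac n{a_n}\E\Big|\int_\eta^1g_n\,dL^\circ\Big|^p\to0 .
\]
Both statements persist along some sequence $\eta_n\to0$. Put $f_n=(n/a_n)^{1/p}g_n\1_{(0,\eta_n]}$, so that $\E|\int f_n\,dL^\circ|^p\to1$. Proposition \ref{key}, applied to $Q\1_{[t-\eta_n,t]}$, gives \eqref{H1}. Moreover $\omega_n\le Cr_n/a_n\to0$. Now apply Proposition \ref{local} with $G=0$.
\end{proof}

It remains to prove that $a_n/r_n\to\infty$. Let $f=n^kg_n\1_{(0,1]}$. By Lemma \ref{mom}(b), $a_n\ge cn^{1-kp}I(f)$. By Fubini's theorem, (J) fails if and only if $\int_0^\infty\phi^\circ(y)y^{-1-p}dy=\infty$.

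\emph{Case 1: (J) fails, $\alpha\le k-1/p$ and $r_n=n^{-\alpha p}$.} On $(1/(2n),1/n)$ we have $|f|\ge cn^{k-\alpha}$, so $\Phi_f(\lambda)\ge(2n)^{-1}\phi^\circ(cn^{k-\alpha}/\lambda)$. Therefore
\[
a_n/r_n\ge c\int_0^\infty(n\wedge\phi^\circ(y))\,y^{-1-p}dy\to\infty .
\]

\emph{Case 2: (J) fails, $\alpha=k-1/p$ and $\kappa\ne0$.} By \eqref{expan}, $|f(v)|\ge cv^{-1/p}$ on $[C/n,c]$. The substitution $y=cv^{-1/p}/\lambda$ gives
\[
\Phi_f(\lambda)\ge c\lambda^{-p}\int_{C/\lambda}^{cn^{1/p}/\lambda}\phi^\circ(y)y^{-1-p}dy .
\]
For every $M$ there is thus a $C_M$ such that $1\wedge\Phi_f(\lambda)\ge M\lambda^{-p}$ for $C_M\le\lambda\le n^{1/p}/C_M$. Hence $\liminf_nI(f)/\log n\ge M$.

\emph{Case 3: (S) fails, $\alpha>k-1/p$ and $\kappa\ne0$.} Put $z_j=2^{-j}z_0$. By Lemma \ref{ker}(c), for each $\lambda$,
\[
\Phi_f(\lambda)\ge c\sum_{j\ge0:\,z_j\ge4k/n}z_j\,\phi^\circ(cz_j^{\alpha-k}/\lambda).
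\]
The full series is comparable to $\int_0^{z_0}\phi^\circ(v^{\alpha-k})dv=\infty$. Hence $I(f)\ge\lambda_f^p\to\infty$.

\emph{Case 4: (S$'$) fails and $\alpha>k-1/p$.} Suppose that $I(f)$ is bounded along a subsequence. By Lemma \ref{mom}(b), so is $\Phi_f(\lambda)+\Psi_{f,p}(\lambda)$ for some fixed $\lambda\geq1$. The same then holds for $\Phi_f(1)+\Psi_{f,p}(1)$, as $\Psi_{f,p}(1)\le\Psi_{f,p}(\lambda)+\lambda^p\Phi_f(1)$. Since $f\to g^{(k)}$ on $(0,1]$, Fatou's lemma gives (S$'$), a contradiction.\qed

\subsection{Proof of Theorems \ref{main}(iii) and \ref{res}(iii)}

Let $f=e\1_{(0,1]}$ if (S) holds, and let $f=g^{(k)}\1_{(0,1]}$ if the parameters are resonant and only (S$'$) holds. We first check that $\Phi_f(\lambda)$, $\Psi_{f,p}(\lambda)$ and $D_f(\lambda)$ are finite for every $\lambda$. This is trivial if $\alpha\ge k$, so let $\alpha<k$, in which case $p<q$. Under (S$'$) the first two quantities are finite by assumption. Under (S), $\Phi_f$ is finite, and integration in $v$ gives
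\[
\Psi_{f,r}(\lambda)\le C_{r,\lambda}\int_{|x|\le1}|x|^q\nu(dx)=C_{r,\lambda}\Psi_{f,0}(1)<\infty,\qquad r<q .
\]
Finiteness of $D_f$ follows from \eqref{D1} if $q>1$, and from (D) and \eqref{D2} if $q\le1$.

For $f\1_{(0,\eta]}$ all three quantities tend to zero with $\eta$. As $\lambda$ is arbitrary, Lemma \ref{mom}(a) yields
\begin{equation}\label{near}
\lim_{\eta\to0}\ \sup_{t,\ |Q|\le1}\E\Big|\int_{t-\eta}^tf(t-s)Q_s\,dL^\circ_s\Big|^p=0 .
\end{equation}
Since $|g^{(k)}|\le C|f|$ on $(0,1]$, $F$ exists and $F^\eta_u\to F_u$ in probability, uniformly in $u$. So $F$ is continuous in probability and has a measurable version. The jumps of $L-L^\circ$ contribute to $F-F^\eta$ a term whose $p$th power has integral $O(\int_0^\eta e^p)$ a.s. With \eqref{near} this gives $\int_0^T|F_u-F^\eta_u|^pdu\toop0$ as $\eta\to0$.

Under (S) we also have $|n^kg_n|\le Cf$ on $(0,1]$. By \eqref{near}, and by Lemma \ref{ker}(b) for the jumps of $L-L^\circ$, the integral $\int_{I_n(T)}|n^kN^{n,\eta}_u|^pdu$ tends to zero in probability as $n\to\infty$ and then $\eta\to0$. Lemma \ref{far} now gives \eqref{smooth}, whether or not the parameters are resonant.

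In the resonant case under (S$'$), Lemmas \ref{ker}(a) and \ref{far} and \eqref{near} allow us to choose $\eta_n\to0$ so slowly that
\[
\int_0^T|n^kR^{n,\eta_n}_u-F_u|^pdu\toop0,\qquad\E\Big|Z_n-\int_0^{\eta_n}n^kg_n\,dL^\circ\Big|^p\to0 .
\]
Put $\theta_n=(1+\E|Z_n|^p)^{-1/p}$ and $f_n=\theta_nn^kg_n\1_{(0,\eta_n]}$. As $a_n/r_n\le C+\E|Z_n|^p$, Proposition \ref{key} gives \eqref{H1}. Lemma \ref{ker}(b) gives $\omega_n\to0$. Proposition \ref{local} with $G=F$ proves the claim for fixed $t$. The convergence is uniform by monotonicity, because $\theta_n^p\rho_n(x,y)\le|x|^p+|y|^p$ makes the centring terms equicontinuous.\qed

\subsection{Proof of Theorem \ref{stable}}

The exponent $\psi(y)=-\log\E e^{iyL^\circ_1}$ satisfies $\psi(y)\sim|\gamma y|^\beta$ at infinity and $\psi(y)\le C(y^2\wedge|y|^\beta)$. Let $f_n$ be functions on $(0,1]$ with $\int|f_n|^\beta$ bounded. Put $\xi_n=\int f_n\,dL^\circ$ and $R_n(z)=\int\psi(zf_n(v))\,dv\le C|z|^\beta$. For $0<r<2$,
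\begin{equation}\label{fourier}
\E|\xi_n|^r=d_r^{-1}\int_0^\infty(1-e^{-R_n(z)})z^{-1-r}dz .
\end{equation}
We use two consequences.

(a) Suppose that $\int|f_n|^\beta\to s^\beta$ and $\int_\eta^1|f_n|^\beta\to0$ for all $\eta>0$. Then $\int|f_n|^\beta\1_{\{|f_n|\le M\}}\to0$ for all $M$, so $R_n(z)\to|\gamma sz|^\beta$. Hence $\xi_n\to\gamma sZ$ in law, and by \eqref{fourier} all absolute moments of order $r<\beta$ converge.

(b) Suppose that $\ell_n=\int|f_n|^\beta\log_+(|f_n|^\beta)\to\infty$. Since $|1-e^{-R}-R|\le R^2$, \eqref{fourier} gives
\[
\E|\xi_n|^\beta=d_\beta^{-1}\int_0^1\frac{R_n(z)}{z^{1+\beta}}dz+O(1)=d_\beta^{-1}\int_0^1|f_n(v)|^\beta\int_0^{|f_n(v)|}\frac{\psi(y)}{y^{1+\beta}}\,dy\,dv+O(1)\sim A\ell_n .
\]

If $H<k$, take $f_n=n^Hg_n$. The substitution $v=x/n$, Lemma \ref{ker}(a) and dominated convergence show that (a) applies with $s=\varrho$ and that $\ell_n\sim\varrho^\beta\log n$. The latter remains true if $H=k$ and $\kappa=0$, since by \eqref{expan} the range $v>2k/n$ contributes $O(1)$ to $\ell_n$. If $H=k$ and $\kappa\ne0$, take $f_n=(\log n)^{-1/\beta}n^kg_n$. By \eqref{expan}, (a) applies with $s=|c_0\kappa|$, and
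\[
\ell_n\sim\frac{|c_0\kappa|^\beta}{\log n}\int_{1/n}^1\frac{\log(1/v)}v\,dv=\tfrac12|c_0\kappa|^\beta\log n .
\]
This proves the four formulae for $a_n$. In each case $a_n/r_n\to\infty$, so Proposition \ref{crit} applies.

In the remaining case $g^{(k)}\in L^\beta(0,1)$. For $y>0$ we have $\phi^\circ(y)\le Cy^{-1}\int_0^y\psi\le Cy^\beta$, and hence
\[
\int_{|x|\le1}|xy|^p\1_{\{|xy|>1\}}\nu(dx)\le p\int_0^\infty z^{p-1}\phi^\circ\Big(\frac y{z\vee1}\Big)dz\le Cy^\beta .
\]
So (S$'$) holds. By Lemma \ref{ker}(a), statement (a) applies to $f_n=n^kg_n-g^{(k)}$ with $s=\varrho$. Thus $\E|Z_n|^p$ is bounded and $\rho_n\to\rho$ pointwise. Theorem \ref{res}(iii) and dominated convergence finish the proof.\qed

\subsection{Proof of Theorem \ref{neg}}

The main point is a small ball estimate, which we obtain by a barrier argument of the kind used for parabolic equations with nearly constant coefficients. Let $\pi(t,\cdot)$ be the density of $L_t$. It is classical that $\pi(1,x)\asymp(1+|x|)^{-1-\beta}$ and $|\partial_x\pi(1,x)|\le C(1+|x|)^{-2-\beta}$; see \cite[Chapter 2]{Zol}. By scaling,
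\begin{equation}\label{logder}
|\partial_t\pi(t,x)|\le C_0\,\pi(t,x)/t .
\end{equation}
Choose $\eps>0$ with $1-C_0\beta\eps>|p|$.

\emph{Step 1: localisation.} We start from the original $\sigma$. Put $\tau_0=0$ and $\tau_{j+1}=\inf\{s>\tau_j:||\sigma_s/\sigma_{\tau_j}|^\beta-1|>\eps\}$. As $\log|\sigma|$ is c\`adl\`ag on $\R_+$, $\tau_j\uparrow\infty$. Replace $\sigma$ by $1$ from the time
\[
\tau_m\wedge\inf\{s\ge-1:|\sigma_s|>m\}\wedge\inf\{s\ge0:|\sigma_s|<1/m\}
\]
onwards; these times tend to infinity with $m$. Then $\sigma$ is bounded on $[-1,\infty)$. Moreover, there is an adapted c\`adl\`ag step process $\bar\sigma$ on $\R_+$, with values in $[m^{-\beta},m^\beta]$ and at most $m$ jumps, such that $||\sigma_s|^\beta-\bar\sigma_s|\le\eps\bar\sigma_s$.

\emph{Step 2: truncated powers.} Fix $p'\in(0,1\wedge\beta)$. Since $B=0$ and $\phi(y)=C|y|^\beta$, \eqref{dec} gives $\PP(|\int K\,dL|>\lambda)\le C\lambda^{-\beta}\E\int|K_s|^\beta ds$. Lemma \ref{far} does not use $\alpha>0$. As $H<k$, we can choose $\eta_n\to0$ with $n\eta_n\to\infty$ and $\int_0^T|n^HR^{n,\eta_n}_u|^{p'}du\toop0$. For $f_n=n^Hg_n\1_{(0,\eta_n]}$, dominated convergence gives $\int|f_n|^\beta\to\varrho^\beta$. Hence \eqref{H1} holds with $(L,p')$ in place of $(L^\circ,p)$.

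Let $\varphi(x)=|x|^p\wedge M$, so that $|\varphi(x)-\varphi(y)|\le C|x-y|^{p'}$. We claim that
\begin{equation}\label{trunc}
\frac1n\sum_{i=k}^{[nt]}\varphi(n^H\din X)\toop\int_0^t\E[\varphi(y\gamma\varrho Z)]\big|_{y=\sigma_s}\,ds .
\end{equation}
The approximation of $\sigma$ in the proof of Proposition \ref{local} reduces this to sums of the variables $\varphi(y\int f_n(i/n-s)dL_s)$ with constant $y$. These are bounded, their common mean tends to $\E\varphi(y\gamma\varrho Z)$, and they are independent when the indices differ by more than $n\eta_n=o(n)$. Chebyshev's inequality gives \eqref{trunc}.

\emph{Step 3: small balls.} Fix $i\ge k$ and $z\in(0,1]$. For $s\in[s_0,s_1]=[(i-1)/n,i/n]$ put $f(s)=n^Hg(s_1-s)$ and
\[
\ell(s)=z^\beta+\int_s^{s_1}|f(v)|^\beta dv,\qquad Y_s=Y_{s_0}+\int_{s_0}^sf(v)\sigma_{v-}\,dL_v,
\]
where the $\f_{s_0}$-measurable variable $Y_{s_0}$ is chosen so that $Y_{s_1}=n^H\din X$. Consider the bounded process $\Lambda_s=\ell(s)^{C_0\eps}\pi(\bar\sigma_s\ell(s),Y_s)$. Since $c\le\ell(s_0)\le C$, we have $\Lambda_{s_0}\le C$. The generator of $L$ maps $\pi$ to $\partial_t\pi$. So while $\bar\sigma$ is held constant, It\^o's formula and \eqref{logder} show that the drift of $\Lambda$ is
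\[
\ell^{C_0\eps}|f|^\beta\Big\{(|\sigma|^\beta-\bar\sigma)\,\partial_t\pi(\bar\sigma\ell,Y)-\frac{C_0\eps}\ell\,\pi(\bar\sigma\ell,Y)\Big\}\le0 .
\]
By \eqref{logder}, each of the at most $m$ updates of $\bar\sigma$ multiplies $\Lambda$ by at most $m^{2\beta C_0}$. Optional stopping gives $\E\Lambda_{s_1}\le C$. On $\{|Y_{s_1}|\le z\}$ we have $\Lambda_{s_1}\ge cz^{C_0\beta\eps-1}$. Therefore, uniformly in $i$ and $n$,
\[
\PP(|n^H\din X|\le z)\le Cz^{1-C_0\beta\eps}.
\]
By the choice of $\eps$, the variables $|n^H\din X|^p$ are uniformly integrable. Letting $M\to\infty$ in \eqref{trunc} proves the theorem.\qed

\subsection{Counterexamples for Remark \ref{sharp}}\label{counter}

The process $L_t=t$ satisfies (J) and (S), but not \eqref{sector}. Let $p<1$ and $\alpha<k-1$. Suppose that $V(p;k)^n_1/r_n$ were bounded for every continuous deterministic $\sigma$ supported in $[0,1]$. Baire's theorem would give $V(p;k)^n_1\le Cr_n\|\sigma\|_\infty^p$, and dominated convergence would extend this to step functions. Let $\sigma$ take independent symmetric values $\pm1$ on the intervals $[(j-1)/n,j/n)$, $1\le j\le n$. Conditioning on all signs but the $i$th gives $\E|\din X|^p\ge\frac12|\int_0^{1/n}g|^p$. Some choice of signs thus yields $V(p;k)^n_1\ge cn^{1-p(\alpha+1)}$, which is not $O(r_n)$.

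For $\alpha=k-1\geq1$, take a kernel of compact support satisfying (A) with $g^{(k-1)}(t)=1+\sin(\log t)/\log t$ near zero. Then $\int_0^1|g^{(k)}|=\infty$, so $F$ does not exist for $L_t=t$ and $\sigma\equiv1$.

Finally, let $k=1$, $p=2$, $\sigma\equiv1$, and let $L$ be compound Poisson. Take $g$ of compact support with $g'(t)=t^{-1/2}(\frac12+\cos(\log^2t))$ near zero and $g(0)=0$. Integration by parts gives $g(t)\sim t^{1/2}$, so (A) holds with $\alpha=k-1/p$. Since $g''(t)=O(t^{-3/2}|\log t|)$, we have $S_n(x)=(\log n)^{-1}\int_{1/n}^\eta g'(v)^2dv+o(1)\to3/4$ uniformly in $x$. The constant $|c_0\kappa|^2=1/4$ in Theorem \ref{main}(i) is therefore replaced by $3/4$, and (A$'$) cannot be omitted.

\end{document}
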